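\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\rat{{(\Q)}}
\def\g{{\mathfrak g}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Map{\mathrm{Map}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Der{\mathrm{Der}}
\def\Lie{\mathrm{Lie}}
\def\ev{\mathrm{ev}}
\def\pr{\mathrm{pr}}

\begin{document}

\title{The Rational Classification of Fibrewise H-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify fibrewise H-spaces rationally, for any connected base and any connected fibre. Each is rationally a fibrewise infinite loop space, and the homotopy associative ones correspond to Lie algebras in a homotopy category of modules over the base. We deduce necessary and sufficient conditions for rational fibrewise H-triviality, which contain the theorems of Lupton and Smith. We also determine when a rational fibrewise multiplication extends to an $A_n$-form, and show that these conditions are distinct for all $n\geq 3$.
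\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The rational homotopy theory of a connected H-space $G$ is governed by the graded vector space $\g=\pi_*(G)\otimes\Q$. Hopf's theorem gives
$$G_\Q\simeq\prod_i K(\g_i,i).$$
If $G$ is homotopy associative, then $\g$ is a Lie algebra under the Samelson product. By work of Scheerer \cite{Sch}, this Lie algebra determines the rational H-type of $G$, and $G_\Q$ is H-equivalent to a loop space. The Leray-Samelson theorem covers the case in which $\g$ is oddly graded, and hence abelian.

Lupton and Smith \cite{LS} obtained fibrewise forms of the Hopf and Leray-Samelson theorems. They consider a fibrewise H-space $X$ over $B$ with fibre $G$, and assume that $B$ is simply connected with $H^{\mathrm{odd}}(B;\Q)=0$, that $\g$ is oddly graded, that $X$ is nilpotent, that all three spaces have finite type, and that $X$ or $G$ is homotopy finite. They prove that $X$ is then rationally fibrewise trivial, and that it is rationally fibrewise H-trivial if it is homotopy associative. Their examples show that triviality can fail without either parity hypothesis. In this paper we drop all of these hypotheses and classify the fibrewise H-spaces that then occur.

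Our terminology is that of \cite{CJ,LS}. A \emph{fibrewise space} is a fibration over $B$ with a chosen section, and all maps and homotopies are over and under $B$. A \emph{fibrewise H-space} has a multiplication $m\colon X\times_BX\to X$ for which the section is a homotopy unit. Throughout, $B$ and the fibre $G$ are connected and of CW type; nothing else is assumed about them. The fibrewise rationalization $X_\rat$ \cite{May} is again a fibrewise H-space, and is homotopy associative if $X$ is. We call $X$ \emph{rational} if its fibre is rational. We call it \emph{rationally fibrewise trivial} (respectively \emph{H-trivial}) if $X_\rat$ is equivalent (respectively H-equivalent) to $B\times G_\Q$.

Our invariants are \emph{modules} over $B$. A module $P$ is a positively graded local system $V$ of rational vector spaces, together with a differential $d+\alpha$ on the $V$-valued polynomial forms (Definition \ref{def:module}). Modules have a $\Q$-linear, symmetric monoidal homotopy category $\D_B$. Each has a realization $RP$, which is a fibrewise simplicial $\Q$-vector space. Our first result is the general fibrewise Hopf theorem.

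\begin{introtheorem}\label{thm:hopf}
For every fibrewise H-space $X$ there is a module $P$, unique up to isomorphism in $\D_B$, such that $X_\rat\simeq RP$. In particular, $X_\rat$ is equivalent to a fibrewise infinite loop space.
\end{introtheorem}

For a simply connected base and finite type, this says that $X$ has a relative Sullivan model $\mathcal B\otimes\land W$ with $D(W)\subseteq\mathcal B\otimes W$. A \emph{Lie algebra in $\D_B$} is a module $P$ with an antisymmetric morphism $P\otimes P\to P$ that satisfies the Jacobi identity in $\D_B$. Our main result is the following.

\begin{introtheorem}\label{thm:lie}
For a Lie algebra $P$ in $\D_B$, the Baker-Campbell-Hausdorff series defines a multiplication on $RP$. This construction is an equivalence from the category of Lie algebras in $\D_B$ to the category of rational, homotopy associative fibrewise H-spaces over $B$ and homotopy classes of fibrewise H-maps. The multiplication is homotopy commutative if and only if the bracket is zero.
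\end{introtheorem}

The question of triviality now has an exact answer. Let $\Gamma$ be the base component of the space of sections of $X_\rat$, and let $\ev\colon\pi_*(\Gamma)\to\g$ be induced by evaluation at a point of $B$. Write $\End_p\g$, $\Der_p\g$ and $H^2(\g;\g)_p$ for the endomorphisms, derivations and Chevalley-Eilenberg classes that raise degree by $p$. We say $X$ has \emph{trivial monodromy} if $\pi_1(B)$ acts trivially on $\g$.

\begin{introtheorem}\label{thm:trivial}
Let $X$ be a fibrewise H-space over $B$ with fibre $G$.
\begin{itemize}
\item[(1)] $X$ is rationally fibrewise trivial if and only if $\ev$ is onto. This is the case if the monodromy is trivial and
$$H^{p+1}(B;\End_p\g)=0\quad\text{for all }p\geq1.$$
\item[(2)] Suppose $X$ is homotopy associative. Then $X$ is rationally fibrewise H-trivial if and only if $\ev$ has a section that preserves Samelson products. This is the case if the monodromy is trivial and
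$$H^{p+1}(B;\Der_p\g)=0=H^p(B;H^2(\g;\g)_p)\quad\text{for all }p\geq1.$$
\item[(3)] If the vanishing condition in (1) fails for $B$ and $\g$, then some fibrewise H-space over $B$, with trivial monodromy and fibre of the homotopy type of $G_\Q$, is not rationally fibrewise trivial. If $\g$ is abelian and the condition in (2) fails, then some homotopy associative fibrewise H-space over $B$, with trivial monodromy and fibre H-equivalent to $G_\Q$, is not rationally fibrewise H-trivial.
\end{itemize}
\end{introtheorem}

When $\g$ is oddly graded, $\End_p\g=0$ for odd $p$ and $H^2(\g;\g)_p=0$ for even $p$. The vanishing conditions then involve only odd-degree cohomology of $B$. Thus Theorem \ref{thm:trivial} contains Theorems 1 and 2 of \cite{LS}, and with them the rational H-triviality of the universal adjoint bundle due to Crabb and Sutherland \cite[Pro.2.2]{CS}. Since such a $\g$ is abelian, part (3) shows that our conditions on $B$ are optimal for every fibre allowed in \cite{LS}.

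One classical statement remains, namely that a homotopy associative H-space is rationally a loop space. We settle its fibrewise version, together with all the intermediate cases of Stasheff's hierarchy \cite{St}. An \emph{$L_n$-structure} on a module consists of the operations $l_2,\dots,l_n$ of an $L_\infty$-algebra, subject to the relations of arity at most $n$.

\begin{introtheorem}\label{thm:An}
Let $X$ be a rational, homotopy associative fibrewise H-space with Lie algebra $P$, and let $3\leq n\leq\infty$. The multiplication of $X$ extends, up to homotopy, to a fibrewise $A_n$-form if and only if $P$ has an $L_n$-structure in which $l_2$ represents the bracket.
\end{introtheorem}

\begin{introtheorem}\label{thm:strict}
Let $3\leq n<\infty$ and let $B=(S^3\vee S^3)\cup e^{2n+2}$, the top cell being attached by the Whitehead product $[\iota_1,[\iota_1,\dots[\iota_1,\iota_2]\dots]]$ of length $n$. There is a rational fibrewise $A_n$-space over $B$ that is not H-equivalent to any fibrewise $A_{n+1}$-space, and hence not to any fibrewise loop space. It is trivial as a fibrewise space, and its fibre is a product of odd-dimensional rational spheres with the standard multiplication.
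\end{introtheorem}

We do not address the classification of $A_n$-maps for $n\geq3$.

The proofs rest on a description of the maps $RP\to RQ$ as formal power series (Theorem \ref{thm:series}). Linearizing the squaring map, as in Koenigs' classical theorem, then gives Theorem \ref{thm:hopf}. It also reduces Theorem \ref{thm:lie} to Lazard's theory of formal group laws \cite{La} (see also \cite{Fr}), of which we prove the version needed. For Theorem \ref{thm:An} we integrate over associahedra, in the manner of the van Est map.

Several related results should be mentioned. Modules model rational fibrewise spectra in \cite{FMT,BM}, and forms with local coefficients are used for non-simply connected spaces in \cite{GHT}. Triantafillou \cite{Tr} proved an equivariant analogue of Theorem \ref{thm:hopf}. Tsutaya \cite{Ts} strengthened the Crabb-Sutherland result to rational $A_\infty$-triviality of adjoint bundles. The splitting criterion in Theorem \ref{thm:trivial} is patterned on that of Kishimoto and Kono \cite{KK} for adjoint bundles.

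Section \ref{sec:modules} sets up modules and power series. Section \ref{sec:class} contains the proofs of Theorems \ref{thm:hopf} and \ref{thm:lie}, and Section \ref{sec:trivial} applies them to triviality. Higher associativity is treated in Section \ref{sec:An}.

\section{Modules and Fibrewise Rational Spaces}\label{sec:modules}

In this section we describe the maps between realizations of modules. We work simplicially. Thus $B$ is a connected simplicial set, a fibrewise space is a Kan fibration with a section, and $\Map(X,Y)$ is the Kan complex of maps over and under $B$. We write $X^j$ for the $j$-fold fibre product. Let $\Omega_p$ be the algebra of rational polynomial forms on $\Delta^p$. Complexes are graded homologically, so that a $q$-form has degree $-q$. For a local system $V$ and a simplex $\sigma$, let $V_\sigma$ be the space of flat sections of $V$ along $\sigma$.

\begin{definition}\label{def:module}
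A \emph{module} $P$ over $B$ is a graded local system $V=\bigoplus_{i\geq1}V_i$ of rational vector spaces, with a differential $d+\alpha_\sigma$ on $\Omega_p\otimes V_\sigma$ for each $p$-simplex $\sigma$. We require the $\alpha_\sigma$ to be $\Omega_p$-linear and compatible with the simplicial operators, and to satisfy
$$\alpha_\sigma(V_{i,\sigma})\subseteq\bigoplus_{j>i}\Omega_p^{j-i+1}\otimes V_{j,\sigma}.$$
\end{definition}

Direct sums and tensor products of modules are modules. So are the quotients $P_{\leq n}$ obtained by dividing out the $V_i$ with $i>n$.

Let $P$ and $Q$ be modules with local systems $V$ and $V'$, and let $Y$ be a simplicial set over $B$. Write $\cH_Y(P,Q)$ for the complex of compatible families, indexed by the simplices of $Y$, of $\Omega_p$-linear maps $\Omega_p\otimes V_\sigma\to\Omega_p\otimes V'_\sigma$. Write $\Omega(Y;Q)$ for the complex of compatible families of elements of $\Omega_p\otimes V'_\sigma$, and $\Omega(Y,Y';Q)$ for the kernel of restriction to a subcomplex $Y'$. Put $\cH=\cH_B$. The category $\D=\D_B$ has the modules as objects, and $\D(P,Q)=H_0\cH(P,Q)$.

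A map has \emph{weight} $s$ if it takes $V_i$ to forms with values in $V'_{i+s}$ for all $i$. The filtration by weight is complete, and in each degree the weights are bounded below. Its graded pieces have differential $d$. By the PL de Rham theorem with local coefficients \cite{Ha,GHT}, they compute the groups $H^*(Y;\Hom(V_i,V'_{i+s}))$. (That theorem uses only the Poincar\'e lemma and the extendability of forms, so it needs no finiteness.) Consequently:
\begin{itemize}
\item[($*$)] As functors of $Y$, both $\cH_Y(P,Q)$ and $\Omega(Y;Q)$ take colimits to limits, inclusions to surjections, and weak equivalences to quasi-isomorphisms.
\end{itemize}
We pass from complexes to spaces by the following standard lemma.

\begin{lemma}\label{lem:cycles}
Let $C_\bullet$ be a simplicial chain complex whose simplicial operators are quasi-isomorphisms, and which is a module over $\Omega^0_\bullet$ in each chain degree. Then $\pi_n(Z_0C_\bullet)\cong H_n(C_0)$ naturally, for $n\geq0$.
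\end{lemma}

\begin{proof}
Since $\pi_0(\Omega^0_\bullet)$ is the zero ring, $C_\bullet$ is contractible in each chain degree. The simplicial vector spaces $H_iC_\bullet$ are constant. The short exact sequences relating chains, cycles and boundaries therefore give $\pi_0Z_i\cong H_i(C_0)$, and $\pi_nZ_i\cong\pi_{n-1}Z_{i+1}$ for $n\geq1$.
\end{proof}

In particular, for a complex $C$, the simplicial vector space $\langle C\rangle=Z_0(\Omega_\bullet\otimes C)$ has $\pi_n\langle C\rangle=H_n(C)$.

The \emph{realization} $RP$ has as simplices the pairs $(\sigma,x)$, where $\sigma$ is a simplex of $B$ and $x$ is a cycle of degree $0$ in $\Omega_p\otimes V_\sigma$. Thus maps $Y\to RP$ over $B$ are the elements of $Z_0\Omega(Y;P)$. By ($*$), $RP\to B$ is a Kan fibration. It has the zero section, and its fibre over a vertex $b$ is $\langle V_b\rangle\simeq\prod_iK(V_{i,b},i)$. Also $R(P\oplus Q)=RP\times_BRQ$. Let $\xi\in Z_0\Omega(RP;P)$ correspond to the identity map.

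Next, set
$$\F(P,Q)=\prod_{k\geq1}\big\langle\cH(P^{\otimes k},Q)^{\Sigma_k}\big\rangle .$$
We write its simplices as \emph{series} $f(x)=\sum_kf_k(x^{\otimes k})$ in a formal variable $x$ of degree $0$. Substitution of series, followed by symmetrization of the coefficients, makes $\F$ a simplicial category with products $P\oplus Q$. An $m$-simplex $f$ defines a map $RP\times\Delta^m\to RQ$ by $x\mapsto f(x)$. This sum is finite: $V$ is positively graded, so $x^{\otimes k}=0$ on a $p$-simplex when $k>p$. Hence $R$ is a product-preserving simplicial functor from $\F$ to fibrewise spaces.

\begin{theorem}\label{thm:series}
The map
$$\prod_{k\geq1}\cH(P^{\otimes k},Q)^{\Sigma_k}\to\Omega(RP,B;Q),\qquad f\mapsto f(\xi),$$
is a quasi-isomorphism, and $R\colon\F(P,Q)\to\Map(RP,RQ)$ is a weak equivalence. In particular,
$$[RP,RQ]^B_B\cong\prod_{k\geq1}\D(P^{\otimes k},Q)^{\Sigma_k},$$
and composition corresponds to substitution.
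\end{theorem}

\begin{proof}
Both sides of the first map are inverse limits, along surjections, of the same complexes for the $Q_{\leq n}$. By the five lemma, we may suppose $Q$ is a single local system $M$ in one degree.

Now pull back along a variable map $Y\to B$. Both sides take colimits in $Y$ to limits and inclusions to surjections. Induction over skeleta thus reduces us to $Y=\Delta^p$. Restriction to a vertex is a quasi-isomorphism on both sides, by ($*$) and because $RP$ is a fibration. So we may take $Y$ to be a point.

The claim is then that the fundamental classes induce an isomorphism
$$\Hom(\mathrm{Sym}^{\geq1}V,M)\to\widetilde H^*(\langle V\rangle;M),$$
where $\mathrm{Sym}$ is the graded symmetric algebra. For finite-dimensional $V$ this is the Cartan-Serre computation of the rational cohomology of Eilenberg-Mac\,Lane spaces. The general case follows because homology commutes with filtered unions.

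For the second assertion, note that $\Map(RP,RQ)=Z_0\Omega(RP\times\Delta^\bullet,B\times\Delta^\bullet;Q)$, and apply Lemma \ref{lem:cycles} to source and target.
\end{proof}

A series is invertible in $\pi_0\F$ exactly when its linear term is invertible in $\D$, as one sees by solving for the inverse degree by degree. Therefore $RP\simeq RQ$ if and only if $P\cong Q$ in $\D$.

\section{The General Hopf and Leray-Samelson Theorems}\label{sec:class}

In this section, series have coefficients in $\D$. A series on $P\oplus P$ is a series in two variables $x,y$, and its part of bidegree $(i,j)$ is a $\Sigma_i\times\Sigma_j$-invariant morphism on $P^{\otimes(i+j)}$. By Theorem \ref{thm:series}, homotopy classes of fibrewise H-structures on $RP$ correspond to series $F(x,y)$ with $F(x,0)=x=F(0,x)$. We call such a series a \emph{law}. Its squaring series $F(x,x)$ has linear term $2x$.

\begin{lemma}\label{lem:linearize}
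Let $\psi$ be a series from $P$ to $P$ with linear term $2x$. For each $l\in\D(P,Q)$ there is a unique series $u$ with linear term $l$ such that $u\circ\psi=2u$.
\end{lemma}

\begin{proof}
In degree $k\geq2$, the equation prescribes $(2^k-2)u_k$ in terms of $\psi$ and $u_1,\dots,u_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Uniqueness was noted at the end of Section \ref{sec:modules}. For existence, we may assume $X$ is rational. Let $X[n]$ be its fibrewise Postnikov stages, with $X[0]=B$, and let $V_n$ be the local system of the $n$th homotopy groups of the fibres. The Postnikov construction is functorial and preserves fibre products. So each $X[n]$ is a fibrewise H-space, and the squaring maps $\psi_n$ of the $X[n]$ are compatible. They induce multiplication by $2$ on the homotopy groups of the fibres.

We construct modules $P_n$, with $(P_n)_{\leq n-1}=P_{n-1}$, and compatible equivalences $e_n\colon X[n]\to RP_n$ such that $e_n\psi_n\simeq 2e_n$. Start with $P_0=0$, and suppose $e_{n-1}$ is given.

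The fibre of $X$ is a simple space, so the coefficient system of $X[n]\to X[n-1]$ is pulled back from $B$. This fibration, with its given section over $B$, is classified by a natural $k$-invariant
$$\kappa\in H^{n+1}(X[n-1],B;V_n)$$
(see \cite{Ro} or \cite[Ch.VI]{GJ}). Naturality gives $\psi_{n-1}^*\kappa=2\kappa$. Regard $V_n$ as a module concentrated in degree $n$. Using $e_{n-1}$ and Theorem \ref{thm:series}, write
$$\kappa=(\kappa_k)\in\prod_{k\geq1}H_{-1}\cH(P_{n-1}^{\otimes k},V_n)^{\Sigma_k}.$$
Since $\psi_{n-1}$ corresponds to multiplication by $2$, it acts on the $k$th factor as $2^k$. Hence $\kappa_k=0$ for all $k\geq2$.

Choose a cycle $\theta$ representing $\kappa_1$. Let $P_n$ be $P_{n-1}\oplus V_n$ with $\theta$ subtracted from the differential, and let $\pr\colon P_n\to P_{n-1}$ be the projection. A simplex of $RP_n$ over $x\in RP_{n-1}$ is a $V_n$-valued $n$-form $y$ with $dy=\theta(x)$. So $R(\pr)$ is pulled back, along $\theta(\xi)$, from the universal fibration $d$ of $n$-forms over closed $(n+1)$-forms. Its $k$-invariant is thus $\kappa$, and we obtain an equivalence $e'\colon X[n]\to RP_n$ covering $e_{n-1}$.

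Under $e'$, the map $\psi_n$ becomes a series $\psi$ with linear term $2x$ and with $\pr\circ\psi=2\,\pr$. Lemma \ref{lem:linearize} gives $u=x+\cdots$ with $u\circ\psi=2u$. Both $\pr\circ u$ and $\pr$ solve the equation of that lemma with $l=\pr$, and so they are equal. Then $e_n=R(u)\circ e'$ satisfies $e_n\psi_n\simeq2e_n$ and covers $e_{n-1}$ up to homotopy. As $R(\pr)$ is a fibration, we may deform $e_n$ to cover $e_{n-1}$ strictly. This completes the induction.

The $P_n$ are the quotients $P_{\leq n}$ of a module $P$, and $RP=\varprojlim RP_n$. The $e_n$ define a map $X\to RP$ that is an isomorphism on the homotopy groups of the fibres, and so is an equivalence.
\end{proof}

Call a law \emph{normal} if $F(x,x)=2x$. The next result classifies rational fibrewise H-spaces without any associativity hypothesis.

\begin{proposition}\label{prop:normal}
Each rational fibrewise H-space is H-equivalent to some $RP$ with a normal law. The homotopy classes of H-maps between two such are the linear series $l\in\D(P,P')$ with $lF(x,y)=F'(lx,ly)$.
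\end{proposition}

\begin{proof}
By Theorem \ref{thm:hopf}, the space is some $RP$ with a law $F$. Apply Lemma \ref{lem:linearize} to $\psi=F(x,x)$ and $l=1$. The law $uF(u^{-1}x,u^{-1}y)$ is normal. An H-map $f$ between normal laws satisfies $f(2x)=2f(x)$, and so is linear.
\end{proof}

The \emph{bracket} of a law is $[x,y]=F_{11}(x,y)-F_{11}(y,x)$, where $F_{11}$ is the bilinear part. Conversely, a Lie algebra in $\D$ has the Baker-Campbell-Hausdorff law
$$H(x,y)=\log(e^xe^y)=x+y+\tfrac12[x,y]+\cdots .$$
Identities in free Lie algebras hold, after polarization, in every Lie algebra in $\D$. So $H$ is associative and normal, and its bracket is the given one. The cocycle argument in the next proof goes back to Lazard \cite{La}; its form for odd generators is a key step in \cite[Sec.3]{LS}.

\begin{theorem}\label{thm:lazard}
Let $F$ be an associative normal law on $P$. Then its bracket makes $P$ a Lie algebra in $\D$, and $F$ is the Baker-Campbell-Hausdorff law of this Lie algebra.
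\end{theorem}

\begin{proof}
The trilinear part of $F(F(x,y),z)=F(x,F(y,z))$ shows that
$$F_{11}(F_{11}(x,y),z)-F_{11}(x,F_{11}(y,z))$$
is the sum of a term symmetric in $x,y$ and a term symmetric in $y,z$. Antisymmetrizing over $\Sigma_3$ gives the Jacobi identity.

Suppose $F$ and $H$ agree in degrees below $k$, where $k\geq2$. Write the degree $k$ part of $F-H$ as
$$c(x,y)=\sum_{i=1}^{k-1}\frac{c_i(x^{\otimes i}\otimes y^{\otimes(k-i)})}{i!\,(k-i)!},$$
with $c_i\in\D(P^{\otimes k},P)$ invariant under $\Sigma_i\times\Sigma_{k-i}$. Comparing the two associativity identities in degree $k$ gives
$$c(x,y)+c(x+y,z)=c(y,z)+c(x,y+z).$$
For $i,j,h\geq1$ with $i+j+h=k$, the part of tridegree $(i,j,h)$ of this equation reads $c_{i+j}=c_i$. So all the $c_i$ equal $c_1$.

If $k\geq3$, then $c_1=c_{k-1}$ is invariant under both $\Sigma_1\times\Sigma_{k-1}$ and $\Sigma_{k-1}\times\Sigma_1$, and these generate $\Sigma_k$. If $k=2$, then $c_1$ is symmetric because $F$ and $H$ have the same bracket. In both cases $c_1$ is $\Sigma_k$-invariant, and
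$$c(x,x)=\frac{2^k-2}{k!}\,c_1(x^{\otimes k}).$$
Both laws are normal, so $c(x,x)=0$. Hence $c_1=0$ and $c=0$. By induction, $F=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Proposition \ref{prop:normal} and Theorem \ref{thm:lazard} show that the functor is essentially surjective. By Proposition \ref{prop:normal}, an H-map between Baker-Campbell-Hausdorff laws is linear, and comparing bilinear parts shows that it preserves brackets. Conversely, a morphism of Lie algebras preserves $H$. So the functor is fully faithful. Finally, $H(x,y)=H(y,x)$ forces the bracket to vanish, and if the bracket vanishes then $H(x,y)=x+y$.
\end{proof}

\section{Rational Triviality and H-triviality}\label{sec:trivial}

Let $X_\rat=RP$. By Lemma \ref{lem:cycles}, we have $\pi_i(\Gamma)=H_i\Omega(B;P)$ for $i\geq1$, and $\ev$ is restriction to a vertex $b$.

If $X$ is homotopy associative, then the bracket of $P$ induces one on $H_*\Omega(B;P)$. This agrees with the Samelson product of $\Gamma$, up to a universal sign depending only on the degrees. Indeed, classes $a\in\pi_i(\Gamma)$ and $a'\in\pi_j(\Gamma)$ are represented over $S^i\times S^j$ by $x=\nu_ia$ and $y=\nu_ja'$, where $\nu_i,\nu_j$ are volume forms. Since $x\otimes x=0=y\otimes y$, the commutator of $x$ and $y$ for the law $H$ is exactly $[x,y]$. The same argument applies to the fibre over $b$.

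\begin{proof}[Proof of Theorem \ref{thm:trivial}]
Regard $\g$ as a constant module with $\alpha=0$, so that $R\g\simeq B\times G_\Q$. In the associative case, this is an H-equivalence when $\g$ has its constant bracket, by Theorem \ref{thm:lie} over a point.

We have $\cH(\g,P)=\Hom(\g,\Omega(B;P))$, and similarly for $\g\otimes\g$. So the morphisms $s\in\D(\g,P)$ are the degree-preserving linear maps $\g\to\pi_*(\Gamma)$. The Lie morphisms are those that preserve Samelson products. If $\ev\circ s=1$, then $R(s)$ is an equivalence on one fibre, and hence an equivalence. Thus a section of $\ev$ trivializes $X_\rat$, and a section preserving Samelson products H-trivializes it. Conversely, a trivialization provides such a section of $\ev$ through the constant sections. This proves the equivalences in (1) and (2).

Now suppose the monodromy is trivial, so that the local system of $P$ is constant. Write $\alpha=\alpha_p+\alpha_{p+1}+\cdots$ by weight, with $p\geq1$. Here $\alpha_p$ is a $(p+1)$-form with values in $\End_p\g$, and it is closed because $(d+\alpha)^2=0$. If $\alpha_p=d\eta$, then conjugation by $1+\eta$ gives an isomorphic module in which $\alpha$ begins in weight $p+1$ or higher. Under the condition in (1), this step can always be carried out. The composite of all these conjugations converges in the weight filtration, and gives $P\cong\g$. This completes (1).

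For (2), represent the bracket by a cycle $\mu=\mu_0+\mu_1+\cdots$, where $\mu_q$ has weight $q$ and $\mu_0$ is the bracket of $\g$. In weight $p$, the cycle condition says that the form
$$\alpha_p\mu_0-\mu_0(\alpha_p\otimes1+1\otimes\alpha_p)$$
is exact. Since $H^*(B;-)$ is an exact functor on rational vector spaces, the class of $\alpha_p$ lies in $H^{p+1}(B;\Der_p\g)=0$. As before, we may therefore arrange that $\alpha=0$. The bracket is then an element
$$\mu\in\prod_{q\geq0}H^q(B;\Hom(\land^2\g,\g)_q),$$
where $\land^2$ is the graded exterior square. Let $\mu_p$ be its first non-zero term of positive weight. The Jacobi identity in weight $p$ says that $\mu_p$ is a cocycle for the Chevalley-Eilenberg differential $\delta$. By hypothesis and exactness, $\mu_p=\delta\eta$ with $\eta\in H^p(B;\End_p\g)$. Conjugation by $1\pm\eta$ removes $\mu_p$ and leaves the lower terms unchanged. These conjugations again converge, and give an isomorphism of $P$ with the constant Lie algebra $\g$.

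For (3), suppose first that $H^{p+1}(B;\End_p\g)\neq0$. Choose a closed, non-exact $(p+1)$-form $\beta$ and a non-zero map $t\colon\g_i\to\g_{i+p}$, extended by zero. Since $t^2=0$, setting $\alpha=\beta\otimes t$ defines a module $P$. Give $RP$ its addition. An element $a\in\g_i$ with $t(a)\neq0$ is not in the image of $\ev$, because $\beta\otimes t(a)$ is not exact. So $RP$ is not trivial.

If $\g$ is abelian, then $\Der_p\g=\End_p\g$, and this example also deals with the first condition in (2). Moreover $H^2(\g;\g)_p=\Hom(\land^2\g,\g)_p$. So if the second condition fails, we may choose $0\neq\beta\in H^p(B;\Q)$ and a non-zero map $t\colon(\land^2\g)_s\to\g_{s+p}$, extended by zero. Give the constant module $\g$ the bracket $\beta\otimes t$. Iterated brackets vanish for degree reasons, so this is a Lie algebra in $\D$. Its bracket is non-zero, but restricts to zero over a point. By Theorem \ref{thm:lie}, its realization has fibre $G_\Q$ and is not H-trivial.
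\end{proof}

\begin{example}
Let $G=(S^3\times S^9)_\Q$ and let $B$ be simply connected. Every homotopy associative fibrewise H-space over $B$ with fibre $G$ is H-trivial if and only if $H^3(B;\Q)=H^7(B;\Q)=0$. The example in \cite[Sec.3]{LS} with $C(w_9)=w_9+w_9'+b_3w_3w_3'$ arises from a bracket $\beta\otimes t$ with $\beta$ of degree $3$.
\end{example}

\section{Higher Associativity of Fibrewise H-spaces}\label{sec:An}

We first recall $A_n$-forms. Let $K_j$ be the barycentric subdivision of the associahedron, that is, the nerve of the poset of planar trees with $j$ leaves. Take $K_0$ and $K_1$ to be points. Grafting trees and deleting leaves make the $K_j$ a non-symmetric operad. For $j\geq2$, $K_j$ is a disc of dimension $j-2$, whose boundary is the union of the faces $K_r\circ_iK_s\cong K_r\times K_s$ with $r,s\geq2$ and $r+s=j+1$.

Let $E$ be a non-symmetric simplicial operad with $E(0)$ a point. An \emph{$A_n$-form} in $E$ is a family of maps $K_j\to E(j)$, for $j\leq n$, that preserves the unit and the compositions within this range. Its \emph{multiplication} is the resulting vertex of $E(2)$. A fibrewise $A_n$-form on $X$ is an $A_n$-form in the operad $E_X(j)=\Map(X^j,X)$. This is Stasheff's definition \cite{St}, read over $B$. We also use the operad $E_P(j)=\F(P^{\oplus j},P)$.

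Composition with $E(0)$ gives face maps $E(j)\to E(j-1)$, and hence matching objects $M_jE$. Fibrations of operads will be Reedy fibrations for these face maps \cite[Ch.15]{Hi}. For $E_X$, the matching map is restriction to the fibrewise fat wedge $T_jX\subseteq X^j$. For $E_P$, it is the projection onto the terms that omit some variable. So both operads are fibrant. The next two lemmas are forms of homotopy invariance in the sense of \cite{BV}.

\begin{lemma}\label{lem:lift}
Let $q\colon E\to E'$ be a map of such operads.
\begin{itemize}
\item[(A)] If the maps $E(j)\to E'(j)\times_{M_jE'}M_jE$ are Kan fibrations with $(n-3)$-connected fibres, then every $A_n$-form in $E'$ lifts to $E$.
\item[(B)] If $q$ is a weak equivalence of fibrant operads, then for every $A_n$-form in $E'$ there is one in $E$ whose multiplication maps to the same component of $E'(2)$.
\end{itemize}
\end{lemma}

\begin{proof}
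(A) Suppose the lift has been found in arities below $j\leq n$. The conditions on $K_j\to E(j)$ prescribe its restriction to $\partial K_j$ and its composite to $E'(j)\times_{M_jE'}M_jE$. The operad identities make these data compatible. The obstruction to solving this lifting problem lies in $\pi_{j-3}$ of the fibre, and so vanishes.

(B) The mapping path operad $E\times_{E'}(E')^{\Delta^1}$ maps to $E'$ by a Reedy fibration that is a weak equivalence. Its relative matching maps are therefore trivial fibrations. Apply (A) and project to $E$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $X\simeq RP$. A multiplication on $X$ extends up to homotopy to an $A_n$-form if and only if the corresponding law in $\pi_0E_P(2)$ is represented by the multiplication of an $A_n$-form in $E_P$.
\end{lemma}

\begin{proof}
Represent the equivalence by trivial cofibrations $X\to Z\leftarrow RP$ of fibrewise spaces. Let $(Y,E')$ be either $(X,E_X)$ or $(RP,E_P)$, and form the operad
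$$E(j)=E'(j)\times_{\Map(Y^j,Z)}\Map(Z^j,Z).$$
The relative matching maps of $E\to E'$ are pulled back from the trivial fibrations $\Map(Z^j,Z)\to\Map(Y^j\cup T_jZ,Z)$. So $E$ is fibrant and $E\to E'$ is a weak equivalence. The map $E'(j)\to\Map(Y^j,Z)$ is a weak equivalence, by Theorem \ref{thm:series} in the second case. Hence $E\to E_Z$ is one also. We have joined $E_X$ to $E_P$ by weak equivalences of fibrant operads, and Lemma \ref{lem:lift}(B) applies.
\end{proof}

Let $\cL_\infty$ be the DG operad for $L_\infty$-algebras. As a graded operad, it is free on antisymmetric operations $l_j$ of degree $j-2$, for $j\geq2$. Let $\cL_n$ be the DG suboperad generated by $l_2,\dots,l_n$. An $L_n$-structure on $P$ is a map of DG operads $\cL_n(j)\to\cH(P^{\otimes j},P)$. We use two published facts (see also \cite{LV}).
\begin{itemize}
\item[(i)] The map $\cL_\infty\to\Lie$ is a quasi-isomorphism \cite{GK}.
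\item[(ii)] If $l_j=\sum_{\tau\in\Sigma_j}\mathrm{sgn}(\tau)\,a_j\tau$, then the $L_\infty$-relation of arity $j$ for the $l$'s is the antisymmetrization of the $A_\infty$-relation of arity $j$ for the $a$'s \cite{LM}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:An}]
By Lemma \ref{lem:transfer}, we may work with $A_n$-forms in $E_P$.

\smallskip
\noindent\textit{Step I. From $L_n$ to $A_n$.}
For $\cO=\cL_n$ or $\Lie$, put
$$\cO[j]=\prod_{k\geq1}\big\langle\cO(k)\otimes_{\Sigma_k}(\Q^j)^{\otimes k}\big\rangle.$$
This is the space of series in $j$ variables with coefficients in $\cO$. Substitution makes $\cO[-]$ an operad, and an $L_n$-structure on $P$ gives a map of operads $\cL_n[-]\to E_P$.

The space $\Lie[j]$ is the discrete set of Lie series in $x_1,\dots,x_j$. The constant maps from $K_j$ to the series $\log(e^{x_1}\cdots e^{x_j})$ are an $A_\infty$-form in $\Lie[-]$.

Now $\cL_n$ and $\cL_\infty$ coincide in degrees at most $n-2$. By (i), the kernel of the surjection $\cL_n\to\Lie$ therefore has no homology in degrees at most $n-3$. The relative matching maps of $\cL_n[-]\to\Lie[-]$ are surjections of simplicial vector spaces. The kernel of the $j$th consists of the series with coefficients in $\ker(\cL_n\to\Lie)$, all of whose terms involve all $j$ variables. This kernel is $(n-3)$-connected, since coinvariants of finite groups are exact over $\Q$. By Lemma \ref{lem:lift}(A), the form above lifts to an $A_n$-form in $\cL_n[-]$. Its image in $E_P$ is an $A_n$-form whose multiplication represents $H$.

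\smallskip
\noindent\textit{Step II. From $A_n$ to $L_n$.}
Let $\omega_j\colon K_j\to E_P(j)$ be an $A_n$-form whose multiplication represents $H$. We view $\omega_j$ as a series in $x_1,\dots,x_j$ whose coefficients are also forms on $K_j$. For a non-empty $S\subseteq\{1,\dots,j\}$, let $\omega_j^S$ be the part that is linear in each $x_s$, $s\in S$, and free of the other variables. Let
$$\lambda_j=\omega_j^{\{1,\dots,j\}}\in Z_0\big(\Omega(K_j)\otimes\cH(P^{\otimes j},P)\big),\qquad a_j=\int_{K_j}\lambda_j\in\cH(P^{\otimes j},P)_{j-2}.$$
Compatibility with $K_0$ shows that $\omega_j^S$ is pulled back from $\lambda_{|S|}$ along the map $K_j\to K_{|S|}$ that deletes the other leaves. Consequently,
\begin{equation}\label{eq:degree}
\omega_j^S\ \text{has form degree at most}\ \max(|S|-2,0)\ \text{on}\ K_j.
\end{equation}

By Stokes' theorem, the boundary of $a_j$ is a signed sum of the integrals of $\lambda_j$ over the faces $K_r\circ_iK_s$. On such a face, $\lambda_j$ is the multilinear part of
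$$\omega_r(x_1,\dots,\omega_s(x_i,\dots,x_{i+s-1}),\dots,x_j).$$
This is a sum over the partitions $\{S_1,\dots,S_t\}$ of the $s$ inner variables. The term for a partition applies the part of $\omega_r$ of degree $t$ in the $i$th variable, and linear in the others, to $\omega_s^{S_1},\dots,\omega_s^{S_t}$. There are three cases.
\begin{itemize}
\item If $t=1$, the term is $\lambda_r\circ_i\lambda_s$, with integral $\pm a_r\circ_ia_s$.
\item If $t\geq2$ and $s\geq3$, then by \eqref{eq:degree} its form degree on $K_s$ is at most $s-\sum_h\min(|S_h|,2)\leq s-3$. Since $\dim K_s=s-2$, its integral is zero.
\item If $t=s=2$, the term is symmetric in $x_i$ and $x_{i+1}$.
\end{itemize}
With the usual orientations, the cellular chains of the associahedra form the $A_\infty$-operad \cite{St,LV}. So the $a_j$ satisfy the $A_\infty$-relations of arity at most $n$, up to terms that are each symmetric in two variables. Antisymmetrization kills these terms. By (ii), the antisymmetrizations $l_j$ of the $a_j$ are an $L_n$-structure. Finally, $a_2$ represents the bilinear part of $H$, so $l_2$ represents the bracket.
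\end{proof}

The examples of Theorem \ref{thm:strict} come from an $n$-fold Massey product in the base.

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Replace $B$ by a finite simplicial complex of dimension $2n+2$. Let $a,b\in H^3(B;\Q)$ be dual to $\iota_1,\iota_2$. By a \emph{system of length $r$} we mean forms $\beta_{ik}$ on $B$ of degree $2(k-i)+1$, for $0\leq i<k\leq n$ and $k-i\leq r$, such that
\begin{equation}\label{eq:system}
d\beta_{ik}=\sum_{i<h<k}\beta_{ih}\beta_{hk},
\end{equation}
and such that $\beta_{i,i+1}$ represents $a$ for $i\leq n-2$ and represents $b$ for $i=n-1$.

We claim there is a system of length $n-1$, but none of length $n$. The solutions of \eqref{eq:system} are the maps $B\to Y_r$, where $Y_r$ is the spatial realization of the minimal Sullivan algebra that these equations define. By \cite[Pro.13.16, Sec.17]{FHT}, the homotopy groups of $Y_n$ with the Whitehead product are, up to signs, the Lie algebra of strictly upper triangular matrices. Here the elementary matrix $E_{ik}$ lies in degree $2(k-i)+1$. For $Y_{n-1}$ we get the quotient by $E_{0n}$. The condition on the $\beta_{i,i+1}$ says that
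$$\iota_1\mapsto E_{01}+\cdots+E_{n-2,n-1},\qquad\iota_2\mapsto E_{n-1,n}.$$
The attaching map of the top cell then goes to $\pm E_{0n}$. So this map on $S^3\vee S^3$ extends over $B$ for $r=n-1$, but not for $r=n$. This proves the claim.

Put $N=2n+1$, and choose an odd integer $M>(n+1)(N+3)$. Let $P$ be the constant module with $\alpha=0$ and basis $x,y_0,\dots,y_n$, in the odd degrees
$$|x|=N,\qquad|y_i|=M+i(N+3).$$
Consider an operation $l_{r+1}$ with $1\leq r\leq n$. It has degree $r-1$, and its structure constants are forms on $B$. Such a form vanishes unless its degree lies between $0$ and $2n+2$. The coefficient of $x$ in any output would have negative degree, as would any coefficient with two $y$'s among the inputs. The coefficient of $y_k$ in $l_{r+1}(x,\dots,x)$ would have degree greater than $2n+2$. The coefficient of $y_k$ in $l_{r+1}(x,\dots,x,y_i)$ has degree
$$(k-i-r)(N+3)+2r+1,$$
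which is in the allowed range only for $k=i+r$.

Suspend once, so that the basis is evenly graded and the operations are symmetric of degree $-1$. By the above, the operations have the form
$$l_{r+1}(x,\dots,x,y_i)=r!\,\beta_{i,i+r}\,y_{i+r},$$
with $\beta_{i,i+r}$ of degree $2r+1$, and they vanish on all other combinations of basis elements. The $L_\infty$-relation on $(x,\dots,x,y_i)$ is
$$r!\,d\beta_{i,i+r}-\sum_{0<u<r}\binom ru\,u!\,(r-u)!\,\beta_{i,i+u}\beta_{i+u,i+r}=0,$$
which is \eqref{eq:system}. All the other relations hold trivially.

A system of length $n-1$ thus gives an $L_n$-structure on $P$. As $n\geq3$, its $l_2$ makes $P$ a Lie algebra in $\D$. Let $X=RP$ with the Baker-Campbell-Hausdorff law. By Theorem \ref{thm:An}, $X$ is a fibrewise $A_n$-space. An $L_{n+1}$-structure with the same bracket in $\D$ would give a system of length $n$, and there is none. By Theorem \ref{thm:An} and Lemma \ref{lem:transfer}, $X$ is not H-equivalent to a fibrewise $A_{n+1}$-space.

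Finally, $X$ is trivial as a fibrewise space because $P$ is constant. The bracket restricts to zero over a point, so the fibre is a product of $n+2$ odd-dimensional rational spheres with the standard multiplication.
\end{proof}

\end{document}
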